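\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}_s}
\newcommand{\Prob}{\mathbb{P}_s}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the oracle inequality for the\\ V-fold procedure based on robust tests}
\author{Claude}
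\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the oracle inequality of Birg\'e, Magalh\~aes and Massart \cite{BMM} for V-fold cross-validation based on robust tests. Their argument establishes a deviation inequality, integrates it, and then optimizes over a translation of the weights. We replace these three steps by one exponential moment bound, which is read directly from the error probabilities of the tests. The procedure and the leading constant are unchanged, the remainder term is smaller, and two conditions on the weights disappear. The same computation bounds the loss with high probability. We also include a verification of the required property of the tests, so that the proof depends on no outside statistical result.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{{\it Key words and phrases.} T-estimation, V-fold cross-validation, oracle inequality, Hellinger loss, exponential moment.}}

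\section{Introduction}\label{sec:I}

This note is concerned with the following problem. Several methods are available for estimating the common distribution of some i.i.d.\ observations, and the same observations must be used to decide which method to apply. Birg\'e, Magalh\~aes and Massart \cite{BMM} proposed a solution that combines V-fold cross-validation with robust tests, and showed that it does almost as well as the best method in the list. Our aim is to prove their theorem more simply. We first fix the framework.

\subsection{The problem of procedure choice}\label{sub:I1}

Let $\Xbf=(X_1,\ldots,X_n)$ be an i.i.d.\ sample with unknown distribution $P_s$ on a space equipped with a $\sigma$-finite measure $\mu$. We denote by $\Scal$ the set of probability densities with respect to $\mu$ and put $P_t=t\cdot\mu$ for $t\in\Scal$. The distribution $P_s$ is arbitrary and need not have such a density. The Hellinger affinity and distance are
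\[
\rho(P,Q)=\int\sqrt{dP\,dQ}\qquad\text{and}\qquad h(P,Q)=\sqrt{1-\rho(P,Q)},
\]
and we abbreviate $h(P_s,P_t)$ to $h(s,t)$, and likewise for $\rho$.

A \emph{procedure} $\Acal$ maps samples of any size to elements of $\Scal$. Its risk on a sample $\Ybf_k$ of size $k$ from $P_s$ is
\[
R(\Acal,k,s)=\E\left[h^2\left(s,\Acal(\Ybf_k)\right)\right].
\]
Given a finite or countable family $\{\Acal_m,\,m\in\Mcal\}$, we write $\hs_m=\Acal_m(\Xbf)$ and look for a data-driven index $\hm$ such that the risk of $\hs_{\hm}$ is comparable to the smallest risk in the family. All procedures, tests and selection rules are taken to be measurable.

\subsection{Cross-validation based on tests}\label{sub:I2}

Let $V\ge2$ divide $n$, and split $\Xbf$ into $V$ disjoint blocks $\Xbf_1,\ldots,\Xbf_V$ of size $p=n/V$. For each $j$, the observations $\Xbf_j^c$ outside the $j$-th block produce the \emph{partial estimators} $\hs_{m,j}=\Acal_m(\Xbf_j^c)$. The block $\Xbf_j$ is then used to test these estimators against one another. Each of them is scored by its distance to the farthest competitor that is preferred to it.

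Estimation by tests goes back to Le Cam \cite{LeCam} and Birg\'e \cite{B83}. With a single split, the score just described gives the hold-out of Birg\'e \cite[Section~9]{B06}, which was implemented in \cite{MR}. The T-V-fold (TVF) procedure of \cite{BMM} minimizes the average of the squared scores over the $V$ splits.

\subsection{The earlier proof and the present one}\label{sub:I3}

The oracle inequality for this procedure is Theorem~1 of \cite{BMM}. Its proof has a metric part, which bounds the loss of $\hs_{\hm}$ in terms of the scores of a fixed index $m$, and a probabilistic part, which bounds the mean of a squared score. The latter takes three steps. A deviation inequality, due to Birg\'e \cite[Theorem~9]{B06}, is proved at all levels above a random threshold. It is then integrated. Finally the weights attached to the procedures are translated by a constant, which is optimized. One can avoid the third step by truncating the tail bound at $1$ before integrating, but the first two remain. Recent accounts of estimation by pairwise tests, such as \cite[Section~32.2]{PW} and \cite[Appendix~C]{CLMQZ}, also proceed through tail bounds.

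We keep the metric part of \cite{BMM} and replace the probabilistic part. With suitable $c>0$, a competitor at a large distance $d$ wins its test with probability at most $e^{-cd^2}$ times a ratio of weights. If it wins, it contributes $e^{cd^2}$ to the exponential of $c$ times the squared score. The two exponentials cancel in expectation, and all that is left is the sum of the weights. Jensen's inequality finishes the proof.

Bounding a maximum by a sum of exponentials before applying Jensen's inequality is a classical device; see \cite[Chapter~2]{Massart}. Weighted sums of this kind, formed from likelihood ratios, underlie the risk bounds of Barron and Cover \cite{BC} and Li \cite{Li} for penalized likelihood; see \cite[Section~II]{BK} for a brief account. Our contribution is to apply the device to the indicators of the test errors, at the exponent for which the cancellation is exact. We have not found this argument in the literature on T-estimators.

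\subsection{Organization of the paper}\label{sub:I4}

Section~\ref{sec:T} defines the procedure, states the theorem and proves it in full, under the two assumptions of \cite{BMM}. Section~\ref{sec:P} checks that Birg\'e's explicit tests satisfy the first assumption. This fact is known and is not used in the proof of the theorem; it is included to make the note self-contained.

\section{T-V-fold}\label{sec:T}

\subsection{Tests between Hellinger balls}\label{sub:T1}

We fix $\theta\in(0,1/2)$ and set, once and for all,
\[
c=p(1-2\theta)^2=\frac{n(1-2\theta)^2}{V}.
\]
Here is the part of Assumption~(TEST) of \cite{BMM} that we need, written for a sample $\Ybf=(Y_1,\ldots,Y_p)$ of the size of one block.

\begin{assumption}[\bf TEST]
For all $t,u\in\Scal$ with $h(t,u)>0$ and all $z\in\R$, we are given a test $\psi_{t,u}(\Ybf)\in\{t,u\}$ such that, for every distribution $P_s$ of the $Y_i$,
\begin{align}
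\Prob\left[\psi_{t,u}(\Ybf)=u\right]&\le\exp\left[-ch^2(t,u)+z\right]\qquad\text{if }h(s,t)\le\theta h(t,u),\label{eq:test1}\\
\Prob\left[\psi_{t,u}(\Ybf)=t\right]&\le\exp\left[-ch^2(t,u)-z\right]\qquad\text{if }h(s,u)\le\theta h(t,u).\label{eq:test2}
\end{align}
\end{assumption}

The following example is due to Birg\'e \cite{B84}, \cite[Corollary~1]{B13}. Its proof is deferred to Section~\ref{sec:P}.

\begin{proposition}\label{prop:test}
Let $\omega=\arccos\rho(t,u)$ and, with the convention $0/0=1$,
\[
T_{t,u}(\Ybf)=\sum_{i=1}^p\log\frac{\sin((1-\theta)\omega)\sqrt{t(Y_i)}+\sin(\theta\omega)\sqrt{u(Y_i)}}{\sin((1-\theta)\omega)\sqrt{u(Y_i)}+\sin(\theta\omega)\sqrt{t(Y_i)}}.
\]
Any test that chooses $t$ when $T_{t,u}(\Ybf)>z$ and $u$ when $T_{t,u}(\Ybf)<z$ satisfies \eqref{eq:test1} and \eqref{eq:test2}.
\end{proposition}

\subsection{TVF estimators}\label{sub:T2}

Let $(\Delta_m)_{m\in\Mcal}$ be real numbers such that
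\[
\Gamma=\sum_{m\in\Mcal}e^{-\Delta_m}<\infty.
\]
For each $j$ and each unordered pair of distinct indices $l,m$, we run one test on $\Xbf_j$, with $t=\hs_{l,j}$, $u=\hs_{m,j}$ and $z=\Delta_l-\Delta_m$. The index it chooses is denoted by $\psi_{l,m}(\Xbf_j)=\psi_{m,l}(\Xbf_j)$. If the two estimators are at distance zero, the choice is arbitrary. Since $\Xbf_j$ is independent of $\Xbf_j^c$, Assumption~(TEST) gives
\begin{equation}\label{eq:win}
\Prob\left[\psi_{l,m}(\Xbf_j)=l\,\middle|\,\Xbf_j^c\right]\le\exp\left[-ch^2(\hs_{l,j},\hs_{m,j})+\Delta_m-\Delta_l\right]
\end{equation}
whenever $h(s,\hs_{m,j})<\theta h(\hs_{l,j},\hs_{m,j})$. This is \eqref{eq:test2} if the pair was tested in the order $(l,m)$, and \eqref{eq:test1} if it was tested in the order $(m,l)$.

With $\sup\emptyset=0$, the scores and the selected index are
\begin{equation}\label{eq:TVF}
\Dcal_j(m)=\sup\left\{h(\hs_{l,j},\hs_{m,j}):\ l\ne m,\ \psi_{l,m}(\Xbf_j)=l\right\},\qquad
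\hm\in\operatorname*{argmin}_{m\in\Mcal}\ \frac1V\sum_{j=1}^V\Dcal_j^2(m).
\end{equation}
As in \cite{BMM}, the definition presupposes that the minimum is attained. The TVF estimator is $\hs_{\hm}$.

\subsection{Assumption on the family of procedures}\label{sub:T3}

The second assumption of \cite{BMM} links an estimator to its partial versions.

\begin{assumption}[\bf LOSS]
For every $m\in\Mcal$,
\[
h^2(s,\hs_m)\le\frac1V\sum_{j=1}^Vh^2(s,\hs_{m,j}).
\]
\end{assumption}

The map $t\mapsto h^2(s,t)$ is convex because the square root is concave. The assumption therefore holds when $\hs_m$ is the average of the $\hs_{m,j}$, as it is for histograms and for kernel estimators with a nonnegative kernel.

\subsection{The main result}\label{sub:T4}

\begin{theorem}\label{thm:main}
Under Assumptions (TEST) and (LOSS),
\begin{equation}\label{eq:main}
\E\left[h^2(s,\hs_{\hm})\right]\le\inf_{m\in\Mcal}\left\{2\left(\frac{\theta^2+2}{\theta^2}\right)R\left(\Acal_m,\frac{V-1}{V}n,s\right)+\frac{4V\left[\Delta_m+\log\Gamma\right]}{n(1-2\theta)^2}\right\}.
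\end{equation}
\end{theorem}

Theorem~1 of \cite{BMM} is the same inequality with the larger quantity $\Delta_m+\log(2\Gamma)+1$ in place of $\Delta_m+\log\Gamma$, under the further conditions $\Delta_m\ge0$ and $\Gamma\ge1/2$. It is thus contained in Theorem~\ref{thm:main}.

\begin{proof}
Fix $m\in\Mcal$ and write
\[
h_j=h(s,\hs_{m,j}),\qquad d_{l,j}=h(\hs_{l,j},\hs_{m,j}),\qquad Z_j=\Dcal_j^2(m)-\theta^{-2}h_j^2.
\]
The set $\Fcal_j=\{l:\theta d_{l,j}>h_j\}$ is determined by $\Xbf_j^c$ and does not contain $m$. If $Z_j>0$, the supremum defining $\Dcal_j(m)$ can be restricted to $l\in\Fcal_j$. Hence, whatever the sign of $Z_j$,
\[
e^{cZ_j}\le1+\sum_{l\in\Fcal_j}e^{cd_{l,j}^2}\,\one_{\{\psi_{l,m}(\Xbf_j)=l\}}.
\]
By \eqref{eq:win}, the term of index $l$ has conditional expectation at most $e^{\Delta_m-\Delta_l}$ given $\Xbf_j^c$. Therefore
\begin{equation}\label{eq:moment}
\E\left[e^{cZ_j}\right]\le1+\sum_{l\ne m}e^{\Delta_m-\Delta_l}=\Gamma e^{\Delta_m},
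\end{equation}
and Jensen's inequality yields $\E[Z_j]\le(\Delta_m+\log\Gamma)/c$.

Next, $d_{\hm,j}^2\le\Dcal_j^2(m)+\Dcal_j^2(\hm)$, because either $\hm=m$ or one of these two indices loses the test between them. Assumption~(LOSS), the triangle inequality and the minimality of $\hm$ now give
\begin{equation}\label{eq:metric}
h^2(s,\hs_{\hm})\le\frac2V\sum_{j=1}^V\left[h_j^2+d_{\hm,j}^2\right]\le\frac2V\sum_{j=1}^V\left[h_j^2+2\Dcal_j^2(m)\right]=\frac1V\sum_{j=1}^V\left[\left(2+\frac4{\theta^2}\right)h_j^2+4Z_j\right].
\end{equation}
Since $\E[h_j^2]=R(\Acal_m,n-p,s)$ for every $j$, taking expectations proves \eqref{eq:main}.
\end{proof}

\subsection{Comments}\label{sub:T5}

\paragraph{Equal weights}
If $\Mcal$ is finite and the weights are equal, the remainder in \eqref{eq:main} is $4c^{-1}\log|\Mcal|$, against $4c^{-1}\log(2e|\Mcal|)$ in \cite{BMM}. It vanishes when there is only one procedure. In general it is invariant under a translation of the weights, as the procedure itself is.

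\paragraph{A deviation bound}
Let $\overline Z=V^{-1}\sum_{j}Z_j$. Convexity of the exponential and \eqref{eq:moment} give $\E[e^{c\overline Z}]\le\Gamma e^{\Delta_m}$, however the $Z_j$ depend on one another. By Markov's inequality and \eqref{eq:metric}, for each $m\in\Mcal$ and $x>0$, with probability at least $1-e^{-x}$,
\[
h^2(s,\hs_{\hm})\le2\left(\frac{\theta^2+2}{\theta^2}\right)\frac1V\sum_{j=1}^Vh^2(s,\hs_{m,j})+\frac{4V\left[\Delta_m+\log\Gamma+x\right]}{n(1-2\theta)^2}.
\]
No union bound over the splits is needed.

\paragraph{Variants}
The two variants considered in \cite[Section~2.5]{BMM} are covered as well. First, Assumption~(LOSS) enters only in the first inequality of \eqref{eq:metric}. By convexity, that inequality always holds with $V^{-1}\sum_j\hs_{\hm,j}$ in place of $\hs_{\hm}$, so this averaged estimator satisfies \eqref{eq:main} without (LOSS). Second, the value of $c$ plays no role in the proof. For tests satisfying \eqref{eq:test1} and \eqref{eq:test2} with $c=ap$ for some $a>0$, the theorem holds with $a$ in place of $(1-2\theta)^2$.

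\section{Proof of Proposition~\ref{prop:test}}\label{sec:P}

The construction and the underlying plane geometry are Birg\'e's \cite{B84,B13}, and we claim no novelty in this section.

Exchanging $t$ and $u$ changes the sign of $T_{t,u}$. It is therefore enough to show that $\Prob[T_{t,u}(\Ybf)\le z]\le\exp[-ch^2(t,u)+z]$ when $h(s,t)\le\theta h(t,u)$. We have $\omega\in(0,\pi/2]$ and $h^2(t,u)=1-\cos\omega$. By concavity of the sine on $[0,\pi/2]$,
\begin{equation}\label{eq:cos}
1-\cos(\lambda\omega)=2\sin^2(\lambda\omega/2)\ge2\lambda^2\sin^2(\omega/2)=\lambda^2h^2(t,u)\qquad\text{for }0\le\lambda\le1.
\end{equation}
Set
\[
\kappa=\frac{\sin((1-\theta)\omega)}{\sin(\theta\omega)}>1\qquad\text{and}\qquad\phi=\frac{\sqrt t+\kappa\sqrt u}{\kappa\sqrt t+\sqrt u}\in[\kappa^{-1},\kappa],
\]
again with $0/0=1$, so that $T_{t,u}(\Ybf)=-\sum_i\log\phi(Y_i)$.

Let $f$, $g$ and $\sigma$ be the square roots of the densities of $P_t$, $P_u$ and $P_s$ with respect to $\nu=\mu+P_s$. They are unit vectors of $\mathbb L_2(\nu)$, and $\scal fg=\cos\omega$. Define
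\[
v=\frac{\sin(\theta\omega)}{\sin\omega}(\kappa f+g)\qquad\text{and}\qquad w=\frac{\sin(\theta\omega)}{\sin\omega}(f+\kappa g).
\]
In an orthonormal basis of the plane spanned by $f$ and $g$ for which $f=(1,0)$ and $g=(\cos\omega,\sin\omega)$, the vectors $v$ and $w$ have norm one and polar angles $\theta\omega$ and $(1-\theta)\omega$. Moreover $w=\phi v$ $\nu$-almost everywhere, so that $\phi\sigma^2=\phi(\sigma-v)^2+2w\sigma-vw$. Integrating, and using $\phi\le\kappa$ and $\|\sigma-v\|^2=2\scal{v}{v-\sigma}$, we get
\[
\int\phi\,dP_s\le\kappa\|\sigma-v\|^2+2\scal w\sigma-\scal vw=\scal vw+2\scal{\kappa v-w}{v-\sigma}.
\]
The last term is nonpositive. Indeed $\kappa v-w$ is a positive multiple of $f$ and, by \eqref{eq:cos},
\[
\scal{f}{v-\sigma}=\cos(\theta\omega)-\rho(s,t)\le h^2(s,t)-\theta^2h^2(t,u)\le0.
\]
Applying \eqref{eq:cos} once more,
\[
\int\phi\,dP_s\le\scal vw=\cos((1-2\theta)\omega)\le1-(1-2\theta)^2h^2(t,u).
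\]
Markov's inequality and independence finally give
\[
\Prob\left[T_{t,u}(\Ybf)\le z\right]\le e^z\left(\int\phi\,dP_s\right)^p\le\exp\left[-ch^2(t,u)+z\right],
\]
as required.\qed

\end{document}
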